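\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ECH}{\mathit{ECH}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}

\begin{document}

\title{Periodic orbits of analytic geodesible vector fields by counting boundary tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Rechtman's theorem that a real analytic geodesible vector field on a closed oriented 3-manifold has a periodic orbit, unless the manifold is a torus bundle over the circle. An aperiodic field cuts the manifold into contact pieces. The quadratic growth of embedded contact homology forces each piece to have exactly two boundary tori. The same count applies to the finite covers of a piece, so the piece is a product. We also recover, without normal forms, her classification of the manifolds that carry volume preserving aperiodic examples.
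\end{abstract}

\section{Introduction}

Since K.~Kuperberg's counterexample to Seifert's conjecture, we know that a flow in dimension three needs some additional structure to be sure of having a periodic orbit. Here the structure is Riemannian. Throughout, $M$ is a closed connected oriented 3-manifold and $X$ is a vector field without zeros. We call $X$ \emph{aperiodic} when none of its orbits is closed.

\begin{definition}
A $C^\omega$ geodesible vector field is a real analytic vector field whose orbits are geodesics of some real analytic Riemannian metric.
\end{definition}

Dividing $X$ by its length affects neither its orbits nor the existence of an invariant analytic volume form. After doing so, the 1-form $\alpha$ dual to $X$ satisfies
\begin{equation}\label{geod}
\alpha(X)=1,\qquad \iota_Xd\alpha=0 .
\end{equation}
Our purpose is to give a simpler proof of the two main theorems of A.~Rechtman \cite{Re}.

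\begin{Theorem}[Rechtman]\label{A}
If $M$ carries an aperiodic $C^\omega$ geodesible vector field with an invariant real analytic volume form, then $M$ is diffeomorphic to $\T^3$ or to a parabolic torus bundle over the circle.
\end{Theorem}

\begin{Theorem}[Rechtman]\label{B}
If $M$ is not a torus bundle over the circle, then every $C^\omega$ geodesible vector field on $M$ has a periodic orbit.
\end{Theorem}

The table places these theorems among related results.

\begin{center}\small
\begin{tabular}{|c|l|l|}
\hline
 & \textbf{Class of $X$} & \textbf{Aperiodic examples}\\ \hline
(1) & all smooth fields & on every $M$\\ \hline
(2) & Reeb fields of contact forms & none\\ \hline
(3) & geodesible and volume preserving & only on torus bundles\\ \hline
(4) & steady Euler fields & only on torus bundles\\ \hline
\end{tabular}
\end{center}

Line (1) is due to Kuperberg \cite{Ku}, line (2) to C.~H.~Taubes \cite{Ta1}, and line (3) to M.~Hutchings and Taubes \cite{HT1}. R.~Cardona and Rechtman \cite{CR} described the aperiodic fields in (3), and their description contains Theorem~\ref{A}. Line (4) was obtained by F.~Torres de Lizaur \cite{To} in the analytic case and by Cardona \cite{Ca} in general. The fields in (2)--(4) all preserve a volume, and the only earlier proof of Theorem~\ref{B} that we know is the original one.

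That proof cuts $M$ along the invariant tori where $\alpha$ fails to be contact. It then perturbs $\alpha$ to a contact form on each closed piece while keeping the flow, and appeals to a version with boundary of the lens space theorem of \cite{HT1}. The latter rests on a detailed study of holomorphic curves, ending in a foliation by cylinders. We keep only the cutting. A piece with $k$ boundary tori can be closed up so that it has $k$ short periodic orbits, all elliptic. Its embedded contact homology (ECH) below action $L$ then has dimension of order $L^k$. As ECH always grows like $L^2$, we get $k=2$, and finite covers finish the proof.

We import two general theorems, neither of which concerns geodesible fields. Both are deep: the first rests on Seiberg--Witten theory, as does the original proof, and the second on geometrization.

Let $\lambda$ be a nondegenerate contact form on a closed connected 3-manifold. The ECH chain complex is generated over $\Z/2$ by the finite sums $\sum m_i\gamma_i$ of simple periodic Reeb orbits, with integers $m_i\geq0$, and $m_i\leq1$ when $\gamma_i$ is hyperbolic. All homology classes are allowed. The generators whose action $\sum m_i\int_{\gamma_i}\lambda$ is less than $L$ span a finite dimensional subcomplex, with homology $\ECH^L(\lambda)$. There are \emph{inclusion maps} $\ECH^L(\lambda)\to\ECH^{L'}(\lambda)$ for $L\leq L'$, with direct limit $\ECH(\lambda)$.

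\begin{theorem}[Hutchings--Taubes; Cristofaro-Gardiner--Hutchings--Ramos]\label{ech}
Let $\lambda$ and $\lambda_0$ be nondegenerate contact forms on a closed connected 3-manifold.
\begin{itemize}
\item[(a)] If all periodic orbits of $\lambda$ of period less than $L$ are elliptic, then the differential vanishes on the generators of action less than $L$.
\item[(b)] If $\lambda=h\lambda_0$ with $1/C<h<C$, then for all $L$ there are maps
\[
\ECH^L(\lambda_0)\to\ECH^{CL}(\lambda),\qquad \ECH^L(\lambda)\to\ECH^{CL}(\lambda_0).
\]
They commute with the inclusion maps, and their compositions in either order are inclusion maps.
\item[(c)] Let $r(L)$ be the rank of $\ECH^L(\lambda_0)\to\ECH(\lambda_0)$. For large $L$, the ratio $r(L)/L^2$ lies between two positive constants.
\end{itemize}
\end{theorem}

Part (a) is the parity of the grading \cite[\S2.2]{HT1}. Part (b) is the functoriality of ECH under exact cobordisms \cite{HT2}, applied to regions of the symplectization. Part (c) is the Weyl law \cite[Theorem~1.3]{CHR} in counting form; compare \cite[Corollary~4]{CS}. Indeed, by \cite{Ta2,KM} (see \cite[\S2.6]{HT1}), $\ECH(\lambda_0)$ is the sum of a finite dimensional space and of finitely many, and at least one, $\Z$-graded spaces. Each of these is finite dimensional in every degree, zero in low degrees, and 2-periodic and nontrivial in high degrees. The Weyl law says that the action needed to represent a nonzero class of degree $j$ is asymptotic to $(j\int\lambda_0\wedge d\lambda_0)^{1/2}$.

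\begin{theorem}[Hempel, Stallings, Perelman]\label{top}
Let $N$ be a compact connected orientable 3-manifold whose boundary consists of tori.
\begin{itemize}
\item[(a)] The group $\pi_1(N)$ is residually finite.
\item[(b)] If $\pi_1(T)\to\pi_1(N)$ is an isomorphism for some boundary torus $T$, then $N$ is diffeomorphic to $T\times[0,1]$.
\end{itemize}
\end{theorem}

These are \cite{He2} and \cite[Chapter~10]{He1}, combined with geometrization; see \cite{AFW}.

Several ideas below are borrowed. The division into three cases, the treatment of the first two, and the invariant tori come from \cite{Re}. Collapsing tori to elliptic orbits, and counting these by a growth rate, comes from \cite{HT1}, where the flow is linear near the boundary and growth is measured by the grading. The Weyl law was first used to count orbits in \cite{CH}. A.~Pirnapasov \cite{Pi} removed a linearity assumption at the boundary in another application of ECH. The doubling argument is that of D.~Long and G.~Niblo \cite{LN}. Our contribution is Proposition~\ref{fill}, which needs no hypothesis on the flow near the boundary, together with the observation that finite covers can replace the holomorphic cylinders.

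Section~\ref{tori} contains two lemmas on invariant tori. Theorem~\ref{A} is proved in Section~\ref{vol} and Theorem~\ref{B} in Section~\ref{general}.

\section{Invariant tori of geodesible vector fields}\label{tori}

We will use Tischler's theorem \cite{Ti} in this form: if a closed 1-form on a closed connected manifold is positive on $X$, then the manifold fibers over $\Sph^1$ with connected fibers transverse to $X$. The \emph{rotation vector} of a uniquely ergodic flow is the real homology class $v$ such that $\langle[\theta],v\rangle$ is the mean value of $\theta(X)$, for every closed 1-form $\theta$.

\begin{lemma}\label{torus}
Let $X$ and $\alpha$ be smooth and satisfy \eqref{geod} on a closed connected surface $T$, with $X$ aperiodic. Then $T$ is a torus, and $X$ is uniquely ergodic with a rotation vector of irrational slope. Moreover, we can write $T=\R^2/\Lambda$, with coordinates $(x,y)$, so that $\alpha=dx$ and:
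\begin{itemize}
\item[(a)] the lattice $\Lambda$ contains no vector $(a,0)$ with $a\neq0$;
\item[(b)] for each $\eps>0$ there is an isotopy $(\psi_\tau)_{0\leq\tau\leq1}$ from the identity, generated by vector fields of the form $z_\tau(x,y)\,\partial_y$, with $|(\psi_1^*dy)(X)|<\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
On a surface, \eqref{geod} gives $d\alpha=0$, so $X$ has a circle as a global section. The return map has no periodic point. It therefore preserves orientation, has irrational rotation number and is uniquely ergodic. This proves the first assertion.

The foliation $\ker\alpha$ has no holonomy, hence no Reeb component, so it is transverse to a fibration of $T$ by circles \cite[Chapter~I]{HH}. Thus some closed 1-form $\beta$ has $\alpha\wedge\beta\neq0$ everywhere. Subtracting a multiple of $\alpha$, we arrange that $\langle[\beta],v\rangle=0$. Integrating $\alpha$ and $\beta$ identifies $T$ with $\R^2/\Lambda$, with $\alpha=dx$, $\beta=dy$ and $v=(1,0)$. This gives (a).

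For (b) we use the usual averaging trick. Let $\phi_t$ be the flow of $X$, and write
\[
\frac1n\int_0^n\phi_t^*dy\;dt=dy+du
\]
for a function $u$ on $T$. By unique ergodicity, $|(dy+du)(X)|<\eps$ when $n$ is large. Each $\phi_t$ preserves $dx$ and the orientation, so $1+u_y>0$. Hence the maps $\psi_\tau(x,y)=(x,y+\tau u(x,y))$ form the required isotopy.
\end{proof}

\begin{lemma}\label{zeros}
Let $X$ be an aperiodic $C^\omega$ geodesible field on $M$. Let $g\not\equiv0$ and $c$ be analytic functions with $Xg=cg$. Then $g^{-1}(0)$ is a finite union of disjoint invariant tori. Each has a neighborhood $T\times(-\delta,\delta)$ on which $g=\pm t^m$, where $t$ is the second coordinate and $m\geq1$.
\end{lemma}

\begin{proof}
Call a zero \emph{good} if near it $g$ is a nonvanishing function times $t^m$, for an analytic function $t$ with $dt\neq0$. The flow multiplies $g$ by positive functions, so the remaining zeros form a closed invariant set. In a flow box, $g$ is a positive function times an analytic function of the two transverse variables. A reduced plane curve germ has at most an isolated singularity, so this closed invariant set meets transverse discs in isolated points. It is therefore a union of periodic orbits, and so it is empty.

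Thus $g^{-1}(0)$ is a closed surface tangent to $X$. By Lemma~\ref{torus} its components are tori, and they are two-sided because $M$ is orientable. Near one of them take $t=\pm|g|^{1/m}$, the sign being given by the side.
\end{proof}

Given an analytic volume form $\mu$ on $M$, define $f$ by $\alpha\wedge d\alpha=f\mu$. The flow preserves $\alpha$, and therefore
\begin{equation}\label{Xf}
Xf=-(\operatorname{div}_\mu X)\,f .
\end{equation}

\section{Aperiodic vector fields with an invariant volume}\label{vol}

\begin{proof}[Proof of Theorem~\ref{A}]
There are three cases, and only the last one uses the invariant volume.

(I) \emph{$f$ has no zero.} Then $\alpha$ is a contact form without periodic orbits, so its ECH is one dimensional. This contradicts Theorem~\ref{ech}(c).

(II) \emph{$f\equiv0$.} Then $d\alpha=0$, so $X$ has a connected oriented global section $\Sigma$. The return map $h$ preserves orientation and has no periodic point. By the Lefschetz formula, $h^n$ has trace $2$ on $H_1(\Sigma;\R)$ for all $n\geq1$. The eigenvalues of $h_*$ are nonzero, so these power sums force them to be exactly $1,1$. Hence $\Sigma$ is a torus, and the monodromy is trivial or parabolic.

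(III) \emph{$f$ has a zero, but $f\not\equiv0$.} Choose $\mu$ invariant, so that $Xf=0$. Lemma~\ref{zeros} applies to $f$ minus any constant. It shows that the components of the levels of $f$ are invariant tori, which form a product family $T_t=T\times\{t\}$ near each one of them. They are thus the fibers of a fibration $M\to\Sph^1$.

Let $v_t\in H_1(T;\R)$ be the rotation vector on $T_t$, and let $a_t\in H^1(T;\R)$ be the class of $\alpha|_{T_t}$, so that $\langle a_t,v_t\rangle=1$. By unique ergodicity $v_t$ is continuous in $t$. Its slope is always irrational, hence constant. The derivative $\dot a_t$ is represented by $(\iota_{\partial_t}d\alpha)|_{T_t}$, which vanishes on $X$. So $\dot a_t$ annihilates $v_t$, and with it $v_0$. It follows that $\langle a_t,v_0\rangle=1$ for all $t$, whence $v_t=v_0$.

The monodromy is therefore an integer matrix fixing a vector of irrational slope. It must be the identity, and $M$ is $\T^3$.
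\end{proof}

\section{Periodic orbits without an invariant volume}\label{general}

A \emph{block} is a compact connected 3-manifold $N$ with a smooth aperiodic vector field $X$ tangent to $\partial N$, and a smooth 1-form $\alpha$ that satisfies \eqref{geod} and is contact in the interior. It is orientable, and its boundary components are tori by Lemma~\ref{torus}. We will show that every block is a product. The first step is to close it up.

\begin{proposition}\label{fill}
Let $N$ be a block with $k$ boundary components. There are a closed connected 3-manifold $Y$, a nondegenerate contact form $\lambda_0$ on $Y$ and a constant $C>1$ with the following property. For every $L>C$, some nondegenerate contact form $\lambda=h\lambda_0$ with $1/C<h<C$ has exactly $k$ simple periodic orbits of period at most $L$. They are elliptic, and their periods lie in $(1/C,C)$.
\end{proposition}

\begin{proof}
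We describe the construction near one boundary torus $T=\R^2/\Lambda$, in the coordinates of Lemma~\ref{torus}. It is carried out near all of them at once. The model is the contact form $\sigma=dx+s\,dy$ on $T\times\R$. For a function $H(x,y,s)$, the vector field
\begin{equation}\label{V}
V_H=(H-sH_s)\,\partial_x+H_s\,\partial_y+(sH_x-H_y)\,\partial_s
\end{equation}
satisfies $\sigma(V_H)=H$ and $\mathcal L_{V_H}\sigma=H_x\sigma$. When $H>0$, it is the Reeb field of $\sigma/H$.

\medskip\noindent\textbf{The closed manifold.}
Take a collar of $T$, with inward coordinate $t\geq0$, such that $\alpha(\partial_t)=0$. Near $T$ we can write
\[
\alpha=(dx+s\,dy)/H
\]
for smooth functions $s$ and $H$, with $s=0$ and $H=1$ on $T$. The contact condition says that $\partial s/\partial t\neq0$ for $t>0$. Replacing $y$ by $-y$ if necessary, this derivative is positive. Then $(x,y,s)$ is a homeomorphism from a neighborhood of $T$ onto $T\times[0,\delta)$, and a diffeomorphism away from $T$.

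Glue $T\times[-S,\delta)$ to the interior of $N$ along $T\times(0,\delta)$, where $S>0$ is chosen so that $(S,1)$ is parallel to a vector of $\Lambda$. Collapse the circles of direction $(S,1)$ in $T\times\{-S\}$. This is a contact cut \cite{Le}. Explicitly, with $\rho^2=s+S$ and suitable linear coordinates $(\theta_1,\theta_2)\in\R^2/\Z^2$ on $T$,
\[
\sigma=(dx-S\,dy)+\rho^2dy=p\,d\theta_2+\rho^2(b_1\,d\theta_1+b_2\,d\theta_2),
\]
where $p>0$, $b_1\neq0$, and $b_2/b_1$ is irrational by Lemma~\ref{torus}(a). Reading $(\rho,\theta_1)$ as polar coordinates, we see that $\sigma$ is a smooth contact form on a solid torus. Off the core its Reeb field is $\partial_x$. So the core is the only periodic orbit. It has period $p$, and all its iterates are nondegenerate and elliptic.

We obtain a closed manifold $Y$, which contains $N$ as a topological subspace. Extend $\sigma$ from a neighborhood of the solid tori $\{s\leq0\}$ to $Y$, as a positive multiple of $\alpha$ on the interior of $N$, and shrink $\delta$ accordingly. The ratio $\alpha/\sigma$ is continuous and positive on the compact set $N$. Nothing so far depends on $L$.

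\medskip\noindent\textbf{Making the flow almost horizontal.}
Fix $L$. By Lemma~\ref{torus}(a), there is $\eps\in(0,1/4)$ such that
\begin{equation}\label{lattice}
\Lambda\text{ contains no }(a,b)\text{ with }0<a\leq2L\text{ and }|b|\leq3\eps L .
\end{equation}
Take $\psi_\tau$ and $z_\tau$ from Lemma~\ref{torus}(b). Put $K_\tau=\kappa(s)\,s\,z_\tau(x,y)$, where $\kappa:\R\to[0,1]$ is a bump function equal to $1$ near $0$. Let $\Psi:Y\to Y$ be the time one map of $V_{K_\tau}$.

If the support of $\kappa$ is small, then $\partial_xK_\tau$ is small, so we may assume $1/2<\Psi^*\sigma/\sigma<2$. By \eqref{V}, $\Psi$ preserves the torus $\{s=0\}$ and each of its sides, and near this torus it covers $\psi_1$. Along this torus $\Psi^*\sigma/\sigma=1$, since $\partial_xK_\tau$ vanishes there.

On the interior of $N$ set $\alpha'=\Psi_*\alpha$ and $X'=\Psi_*X$, and write $\alpha'=\sigma/F$. Then $F\to1$ as $s\to0$. For small $s>0$, formula \eqref{V} gives
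\[
F_s=dy(X')=\big((\psi_1^*dy)(X)\big)\circ\Psi^{-1}.
\]
The right side extends continuously to $s=0$, where its absolute value is less than $\eps$. Hence there is $\delta'<\min(\delta,1)$ such that $|F_s|\leq\eps$, and so $|F-1|\leq\eps s$, for $0<s\leq\delta'$.

\medskip\noindent\textbf{The cutoff.}
The flow of $X'$ extends continuously to $N$ and preserves $T$. So we can choose $\eta\in(0,\delta')$ such that orbits of $X'$ starting in $\{0<s\leq\eta\}$ stay in $\{0<s<\delta'\}$ for time $L$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/4]$ and to $1$ on $[1,\infty)$, with $|\chi'|\leq2$. Put
\[
G=1+\chi(s/\eta)\,(F-1).
\]
Define $\lambda$ to be $\sigma$ on $\{s\leq0\}$, $\sigma/G$ on $\{0<s\leq\delta'\}$, and $\alpha'$ elsewhere. On $\{0<s\leq\delta'\}$ we have $|G-1|\leq\eps$ and $|G_s|\leq3\eps$. Thus $\lambda$ is a smooth contact form on $Y$, and $\lambda/\sigma$ lies between positive constants independent of $L$. By \eqref{V}, its Reeb field $R$ satisfies
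\begin{equation}\label{cone}
0<dx(R)<2,\qquad |dy(R)|\leq3\eps\qquad\text{on }\{0<s\leq\delta'\}.
\end{equation}

Suppose that $\gamma$ is a periodic orbit of $R$, of period at most $L$, other than a core. The solid tori $\{s\leq0\}$ are invariant, so $\gamma$ lies in the interior of $N$. Outside the layers $\{0<s\leq\eta\}$ we have $R=X'$, which is aperiodic. Hence $\gamma$ meets one of these layers, and by the choice of $\eta$ it is contained in the corresponding collar $\{0<s<\delta'\}$. Now \eqref{cone} shows that $(\int_\gamma dx,\int_\gamma dy)\in\Lambda$ contradicts \eqref{lattice}.

So the only orbits of period at most $L$ are the cores and their iterates. They are nondegenerate and elliptic. Multiplying $\lambda$ by a generic function close to $1$ therefore makes it nondegenerate, keeps these orbits elliptic, and creates no other orbit of period at most $L$. To conclude, let $\lambda_0$ be a fixed nondegenerate positive multiple of $\sigma$, and take $C$ large.
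\end{proof}

\begin{proposition}\label{two}
Every block has exactly two boundary components.
\end{proposition}

\begin{proof}
Take $k$, $\lambda_0$ and $C$ from Proposition~\ref{fill}, and let $L>C$. As $\ECH^{CL}(\lambda_0)$ is finite dimensional, its inclusion map to $\ECH^{L'}(\lambda_0)$ has rank $r(CL)$ for some $L'>CL$. Let $\lambda$ be given by Proposition~\ref{fill} for the period bound $CL'$, and let $p_1,\dots,p_k\in(1/C,C)$ be the periods of its short orbits. By Theorem~\ref{ech}(a), the space $\ECH^L(\lambda)$ injects into $\ECH^{CL'}(\lambda)$ and has dimension
\[
n=\#\Big\{(m_1,\dots,m_k)\in\Z_{\geq0}^k\ :\ \sum m_ip_i<L\Big\}.
\]
Theorem~\ref{ech}(b) gives maps
\[
\ECH^{L/C}(\lambda_0)\to\ECH^{L}(\lambda)\to\ECH^{CL}(\lambda_0)\to\ECH^{L'}(\lambda_0)\to\ECH^{CL'}(\lambda).
\]
The first two compose to an inclusion map, so $r(L/C)\leq n$. The last three compose to the injection above, so $n\leq r(CL)$. By Theorem~\ref{ech}(c), $n/L^2$ stays between positive constants as $L\to\infty$. The same is true of $n/L^k$, by the formula for $n$. Hence $k=2$.
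\end{proof}

\begin{proposition}\label{product}
Every block $N$ is diffeomorphic to $\T^2\times[0,1]$.
\end{proposition}

\begin{proof}
Let $T$ be one of the two boundary tori, and let $P$ be the image of $\pi_1(T)$ in $\Gamma=\pi_1(N)$. Suppose that some $g\in\Gamma$ is not in $P$. The double of $N$ along $T$ has fundamental group $\Gamma*_P\overline\Gamma$, where the bar denotes the second copy, and $g\neq\bar g$ in this amalgam. By Theorem~\ref{top}(a), some homomorphism $q$ from the amalgam to a finite group has $q(g)\neq q(\bar g)$. The subgroup
\[
\{\gamma\in\Gamma: q(\gamma)=q(\bar\gamma)\}
\]
has finite index, contains $P$ and omits $g$. In the corresponding cover of $N$, which has degree greater than one, $T$ has a lift of degree one. So at least two boundary tori lie over $T$, and the cover has at least three in all. But a connected finite cover of a block is a block, and this contradicts Proposition~\ref{two}.

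Thus $\Z^2=\pi_1(T)\to\Gamma$ is onto. By Poincar\'e duality $b_1(N)\geq\frac12b_1(\partial N)=2$, so it is an isomorphism. Theorem~\ref{top}(b) now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $X$ be an aperiodic $C^\omega$ geodesible field on $M$. As in Section~\ref{vol}, case (I) is impossible, and in case (II) $M$ is a torus bundle. In case (III), by \eqref{Xf} and Lemma~\ref{zeros}, the set $f^{-1}(0)$ is a nonempty finite union of invariant tori. Cutting along them splits $M$ into blocks, and each is $\T^2\times[0,1]$ by Proposition~\ref{product}. Since $M$ is closed and connected, these products are glued in a cycle. Hence $M$ is a torus bundle over the circle.
\end{proof}

We end by explaining why Proposition~\ref{fill} only controls orbits of bounded period. Proposition~5.1 of \cite{Re} asserts that $X$ itself is the Reeb field of a form that is contact up to the boundary of the block. The quotient of $\alpha\wedge d\alpha$ by the resulting invariant volume would then be a nonconstant first integral. We do not know how to produce one, and P.~Berger's ergodic analytic annulus maps without periodic points \cite{Be} suggest that aperiodicity does not supply it. Allowing long periodic orbits avoids the question, since the count in Proposition~\ref{two} does not see them.

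{\small
\begin{thebibliography}{99}

\bibitem{AFW} M.~Aschenbrenner, S.~Friedl and H.~Wilton, \emph{3-Manifold Groups}, European Mathematical Society, 2015.

\bibitem{Be} P.~Berger, Analytic pseudo-rotations, arXiv:2210.03438.

\bibitem{Ca} R.~Cardona, The Weinstein conjecture for Euler fields in dimension three, arXiv:2612.37265.

\bibitem{CR} R.~Cardona and A.~Rechtman, Periodic orbits and Birkhoff sections of stable Hamiltonian structures, arXiv:2206.14732.

\bibitem{CH} D.~Cristofaro-Gardiner and M.~Hutchings, From one Reeb orbit to two, \emph{J. Differential Geom.} 102 (2016), 25--36.

\bibitem{CHR} D.~Cristofaro-Gardiner, M.~Hutchings and V.~G.~B.~Ramos, The asymptotics of ECH capacities, \emph{Invent. Math.} 199 (2015), 187--214.

\bibitem{CS} D.~Cristofaro-Gardiner and N.~Savale, Sub-leading asymptotics of ECH capacities, arXiv:1811.00485.

\bibitem{HH} G.~Hector and U.~Hirsch, \emph{Introduction to the Geometry of Foliations, Part A}, Vieweg, 1981.

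\bibitem{He1} J.~Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{He2} J.~Hempel, Residual finiteness for 3-manifolds, in \emph{Combinatorial Group Theory and Topology}, Ann. of Math. Studies 111, Princeton University Press, 1987, 379--396.

\bibitem{HT1} M.~Hutchings and C.~H.~Taubes, The Weinstein conjecture for stable Hamiltonian structures, \emph{Geom. Topol.} 13 (2009), 901--941.

\bibitem{HT2} M.~Hutchings and C.~H.~Taubes, Proof of the Arnold chord conjecture in three dimensions II, \emph{Geom. Topol.} 17 (2013), 2601--2688.

\bibitem{KM} P.~Kronheimer and T.~Mrowka, \emph{Monopoles and Three-Manifolds}, Cambridge University Press, 2007.

\bibitem{Ku} K.~Kuperberg, A smooth counterexample to the Seifert conjecture, \emph{Ann. of Math.} 140 (1994), 723--732.

\bibitem{Le} E.~Lerman, Contact cuts, \emph{Israel J. Math.} 124 (2001), 77--92.

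\bibitem{LN} D.~D.~Long and G.~A.~Niblo, Subgroup separability and 3-manifold groups, \emph{Math. Z.} 207 (1991), 209--215.

\bibitem{Pi} A.~Pirnapasov, Hutchings' inequality for the Calabi invariant revisited with an application to pseudo-rotations, arXiv:2102.09533.

\bibitem{Re} A.~Rechtman, Existence of periodic orbits for geodesible vector fields on closed 3-manifolds, \emph{Ergodic Theory Dynam. Systems} 30 (2010), 1817--1841. We refer to the version arXiv:0904.2719.

\bibitem{Ta1} C.~H.~Taubes, The Seiberg--Witten equations and the Weinstein conjecture, \emph{Geom. Topol.} 11 (2007), 2117--2202.

\bibitem{Ta2} C.~H.~Taubes, Embedded contact homology and Seiberg--Witten Floer cohomology I--V, \emph{Geom. Topol.} 14 (2010).

\bibitem{Ti} D.~Tischler, On fibering certain foliated manifolds over $S^1$, \emph{Topology} 9 (1970), 153--154.

\bibitem{To} F.~Torres de Lizaur, Periodic orbits of analytic Euler fields on 3-manifolds, arXiv:1911.01967.

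\end{thebibliography}
}

\end{document}
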